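# Stable functorial equivalence of blocks by counting bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc and Yılmaz proved that a block with abelian defect group $D$ and Frobenius inertial quotient $E$ is stably functorially equivalent to $D\rtimes E$ in characteristic zero. We give a short proof from textbook modular representation theory. Positivity of Cartan matrices shows that algebras of diagonal $p$-permutation bimodules are semisimple. Stable functorial equivalence then becomes a single equation between numbers of indecomposable bimodules, which we verify by counting. The argument also reproves the semisimplicity of the category of stable diagonal $p$-permutation functors.

## 1. Introduction

### Definitions and statements

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\mathbb F$ be any field of characteristic $0$. Groups are finite, and modules over their group algebras are finite-dimensional. We write $\ell(A)$ for the number of simple modules of an algebra $A$, and $\operatorname{cl}(G)$ for the number of conjugacy classes of $G$.

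A $(kG,kH)$-bimodule is a $k[G\times H]$-module via $(g,h)m=gmh^{-1}$. A subgroup of $G\times H$ is *diagonal* if both projections are injective on it. A *diagonal bimodule* is a $p$-permutation bimodule whose indecomposable summands have diagonal vertices. Equivalently, it is a summand of a permutation module whose point stabilizers are diagonal $p$-subgroups. Such a bimodule is projective on each side.

Let $\mathbb FT(G,H)$ be the finite-dimensional vector space with basis the isomorphism classes of indecomposable diagonal $(kG,kH)$-bimodules. These are the morphism spaces of a category whose objects are the finite groups, with composition given by tensor product. The projective bimodules span an ideal, and the quotient category has morphism spaces $\mathbb F\overline T(G,H)$. Linear functors from these two categories to $\mathbb F$-vector spaces are called *diagonal $p$-permutation functors* and *stable* diagonal $p$-permutation functors, respectively.

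Let $b$ and $c$ be block idempotents of $kG$ and $kH$. The pairs $(G,b)$ and $(H,c)$ are *stably functorially equivalent over $\mathbb F$* if there is an isomorphism of functors
$$\mathbb F\overline T(-,G)[kGb]\;\cong\;\mathbb F\overline T(-,H)[kHc].$$

For algebraically closed $\mathbb F$, the following results are due to Bouc and Yılmaz [BY24, Theorems 1.3 and 1.1].

**Theorem A.** *Let $b$ be a block idempotent of $kG$ with maximal Brauer pair $(D,e_D)$, where $D$ is nontrivial and abelian. Suppose that $E=N_G(D,e_D)/C_G(D)$ acts freely on $D\setminus\{1\}$. Then $(G,b)$ and $(D\rtimes E,1)$ are stably functorially equivalent over $\mathbb F$.*

**Theorem B.** *The categories of diagonal $p$-permutation functors and of stable diagonal $p$-permutation functors over $\mathbb F$ are semisimple. The simple stable functors are precisely the simple diagonal $p$-permutation functors other than $\mathbf S=\mathbb FT(-,1)$.*

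In the notation of [BY24], $\mathbf S$ is $S_{1,1,\mathbb F}$, so the other simple functors are the $S_{L,u,V}$ with $L\ne1$.

### Previous proofs

We know of two proofs of Theorem A.

- **Bouc and Yılmaz [BY24]** use the theory developed in Sections 2–8 of [BY22]: semisimplicity, the classification of the simple functors $S_{L,u,V}$, and formulas for their multiplicities in the functor of a group and of a block. They compare two such formulas by matching orbits and stabilizers. Their proof of Theorem B also rests on [BY22].
- **Huang [H]** uses slash functors and the theory of [BY22] to show that a stable equivalence of Morita type with endopermutation source gives a stable functorial equivalence. He then applies Puig's stable equivalence for these blocks [L, Theorem 10.5.1].

### What is new

Let $r(b,c)$ be the number of isomorphism classes of nonprojective indecomposable diagonal $(kGb,kHc)$-bimodules. Duality gives $r(b,c)=r(c,b)$. Our proof has two steps.

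1. Arbitrary blocks $b,c$ are stably functorially equivalent over $\mathbb F$ if and only if
$$r(b,b)+r(c,c)=2r(b,c).$$
This follows from a direct proof of semisimplicity (Section 3).
2. For the blocks in Theorem A, these three numbers are given by the same formula in $D$ and $E$ (Section 4).

To our knowledge, the criterion and this proof of semisimplicity are new. We quote no theorem about diagonal $p$-permutation functors. In particular, we need neither the classification of simple functors nor a multiplicity formula. We also use no source algebras, endopermutation modules or stable equivalences of Morita type.

Two devices are classical: an algebra with a positive involution is semisimple, and two characters agree when their difference has norm zero. Lemma 1 is related to the formula of Boltje and Danz [BD] for Brauer quotients of tensor products. We need only a statement about coinvariants, which we prove directly.

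## 2. Standard facts

Let $W$ be a $k\Gamma$-module. We write $W_\Gamma$ for its coinvariants, that is, its largest quotient with trivial action. Its Brauer quotient at a $p$-subgroup $X$ is the $k[N_\Gamma(X)/X]$-module
$$W(X)=W^X\Big/\sum_{Z<X}\operatorname{Tr}_Z^X(W^Z).$$

**(F1) $p$-permutation modules** ([Br]; [T, §27]).

- **(a)** For a $\Gamma$-set $\Omega$, the image of $\Omega^X$ is a basis of $(k\Omega)(X)$. On $p$-permutation modules, $W\mapsto W(X)$ commutes with $k$-duals and with $\otimes_k$.
- **(b)** An indecomposable $p$-permutation module $M$ with vertex $Y$ is a summand of $k[\Gamma/Y]$. Thus $M(X)=0$ unless $X$ is conjugate to a subgroup of $Y$.
- **(c)** On isomorphism classes, $M\mapsto M(X)$ is a bijection from indecomposable $p$-permutation modules with vertex $X$ to indecomposable projective $k[N_\Gamma(X)/X]$-modules. Such an $M$ lies in the block $a$ if and only if $\operatorname{Br}_X(a)$ acts as the identity on $M(X)$.

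**(F2) Cartan matrices** ([S, §§15–16]). The Cartan matrix of a group algebra over $k$ is positive definite. Indeed, it is the Gram matrix of the linearly independent columns of the decomposition matrix.

**(F3) Brauer pairs for abelian defect groups** ([AB]). Let $a$ be a block of $k\Gamma$ with maximal Brauer pair $(P,e)$, where $P$ is abelian. Its inertial quotient $I=N_\Gamma(P,e)/C_\Gamma(P)$ is a $p'$-group. For $X\le P$, let $(X,e_X)$ be the unique Brauer pair on $X$ contained in $(P,e)$. Then $X\mapsto(X,e_X)$ induces a bijection from the $I$-orbits of subgroups of $P$ to the $\Gamma$-classes of $a$-Brauer pairs, and
$$N_\Gamma(X,e_X)/C_\Gamma(X)\cong N_I(X)/C_I(X).$$
The block $e_X$ of $kC_\Gamma(X)$ has defect group $P$ and inertial quotient $C_I(X)$.

**(F4) Trivial inertial quotient** (Brauer; see [BP]). A block with abelian defect group and trivial inertial quotient has exactly one simple module.

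**(F5) Clifford theory** ([NT, Chapters 3 and 5]). Let $C\trianglelefteq N$.

- **(a)** Let $f$ be a block of $kC$ with stabilizer $N_f$. Induction gives a bijection from the simple $kN_ff$-modules to the simple $kN$-modules not annihilated by $f$.
- **(b)** The simple $kN$-modules lying over a given $N$-stable simple $kC$-module are in bijection with the simple modules of some twisted group algebra $k_\alpha[N/C]$.

## 3. Semisimplicity and the numerical criterion

Fix a power $n$ of $p$. For a $k\Gamma$-module $W$, the group $\Gamma$ acts on the direct sum of the $W(X)$ over all subgroups $X$ of order $n$. Define the additive functor
$$\beta_\Gamma(W)=\Big(\bigoplus_{|X|=n}W(X)\Big)_\Gamma\;\cong\;\bigoplus_{[X]}W(X)_{N_\Gamma(X)},$$
where $[X]$ runs over the conjugacy classes of subgroups of order $n$.

**Lemma 1.** *If $W$ is a diagonal $(kG,kH)$-bimodule, then $\beta_{G\times H}(W)\cong\beta_H(W_G)$.*

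*Proof.* Put $\Gamma=G\times H$, and let $\pi:\Gamma\to H$ be the projection. If $W(X)\neq0$, then $\pi$ is injective on $X$, by (F1b). For such $X$, the quotient map $W\to W_G$ takes $X$-fixed points to $\pi X$-fixed points. It also takes traces from proper subgroups to traces from proper subgroups. It therefore induces maps $W(X)\to W_G(\pi X)$. Their sum is equivariant along $\pi$, so it gives a map
$$\beta_\Gamma(W)\longrightarrow\beta_H(W_G)$$
that is natural in $W$.

By naturality and additivity, it suffices to prove bijectivity for $W=k[\Gamma/Y]$ with $Y$ a diagonal $p$-subgroup. By (F1a), $\beta_\Gamma(W)$ has as basis the $\Gamma$-orbits of pairs $(X,\gamma Y)$ with $|X|=n$ and $X$ fixing $\gamma Y$. Taking representatives $(X,1Y)$ identifies these orbits with the $Y$-classes of subgroups of order $n$ in $Y$.

Since $W_G=k[H/\pi Y]$, the space $\beta_H(W_G)$ likewise has as basis the $\pi Y$-classes of subgroups of order $n$ in $\pi Y$. Our map sends the class of $X$ to the class of $\pi X$. It is bijective because $\pi:Y\to\pi Y$ is an isomorphism. ∎

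Taking $k$-duals defines linear maps $x\mapsto x^*$ from $\mathbb QT(G,H)$ to $\mathbb QT(H,G)$, with $x^{**}=x$. Moreover $(xy)^*=y^*x^*$, because group algebras are symmetric and diagonal bimodules are projective on each side.

**Lemma 2.** *If $0\neq x\in\mathbb QT(G,H)$, then $x^*x\ne0$.*

*Proof.* Put $\Gamma=G\times H$. Write $x=\sum_i a_i[M_i]$, with the $M_i$ indecomposable and pairwise nonisomorphic, and all $a_i\ne0$. Take $n$ to be the largest order of a vertex of any $M_i$. Define a linear form $\tau$ on $\mathbb QT(H,H)$ by
$$\tau([U])=\dim_k\beta_H(U),$$
where $H$ acts on the bimodule $U$ by conjugation.

The tensor product $M_i^*\otimes_kM_j$ of $k\Gamma$-modules is diagonal, since a point stabilizer in a product of $\Gamma$-sets is an intersection of point stabilizers. Its $G$-coinvariants are $M_i^*\otimes_{kG}M_j$, with $H$ acting by conjugation. Lemma 1 and (F1a) give
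$$
\begin{aligned}
\tau([M_i]^*[M_j])
&=\sum_{[X]}\dim_k\big(M_i(X)^*\otimes_kM_j(X)\big)_{N_\Gamma(X)}\\
&=\sum_{[X]}\dim_k\operatorname{Hom}_{kN_\Gamma(X)}\big(M_j(X),M_i(X)\big).
\end{aligned}
$$
The second equality holds because the dual of the coinvariants is the space of invariants of the dual.

Fix $X$ of order $n$. By (F1b) and the choice of $n$, we have $M_i(X)=0$ unless $X$ is a vertex of $M_i$. By (F1c), the remaining $M_i(X)$ are pairwise nonisomorphic indecomposable projective $k[N_\Gamma(X)/X]$-modules. Hence
$$\tau(x^*x)=\sum_{[X]}v_X^{\mathsf T}C_Xv_X .$$
Here $C_X$ is the Cartan matrix of $k[N_\Gamma(X)/X]$, and $v_X$ lists the coefficients in $x$ of the indecomposable modules with vertex $X$. Some $v_X$ is nonzero, so $\tau(x^*x)>0$ by (F2). ∎

**Corollary 3.** *For all $G$ and $H$, the following algebra is semisimple:*
$$\Lambda=\begin{pmatrix}\mathbb FT(G,G)&\mathbb FT(G,H)\\ \mathbb FT(H,G)&\mathbb FT(H,H)\end{pmatrix}.$$

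*Proof.* A finite-dimensional semisimple $\mathbb Q$-algebra stays semisimple under field extension, so we may take $\mathbb F=\mathbb Q$. Suppose that the radical is nonzero. Being a two-sided ideal, it contains a nonzero element $x$ lying in one of the four entries.

Then $y=x^*x$ lies in the radical and satisfies $y^*=y$. Repeated use of Lemma 2 shows that $y,y^2,y^4,\dots$ are all nonzero. This contradicts the nilpotence of the radical. ∎

**Proposition 4.** *Let $b$ and $c$ be any block idempotents of $kG$ and $kH$. Then $(G,b)$ and $(H,c)$ are stably functorially equivalent over $\mathbb F$ if and only if $r(b,b)+r(c,c)=2r(b,c)$.*

*Proof.* Let $\overline\Lambda$ be the quotient of $\Lambda$ by the ideal spanned by the projective bimodules. It is semisimple by Corollary 3. Let $\varepsilon,\eta\in\overline\Lambda$ be the idempotents given by $[kGb]$ and $[kHc]$ in the first and second diagonal entries. Then
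$$\dim_{\mathbb F}\operatorname{Hom}_{\overline\Lambda}(\overline\Lambda\varepsilon,\overline\Lambda\eta)=\dim_{\mathbb F}\varepsilon\overline\Lambda\eta=r(b,c),$$
and similarly for $r(b,b)$ and $r(c,c)$.

Let $m_V$ and $m'_V$ be the multiplicities of a simple $\overline\Lambda$-module $V$ in $\overline\Lambda\varepsilon$ and $\overline\Lambda\eta$. By Schur's lemma,
$$r(b,b)+r(c,c)-2r(b,c)=\sum_V(m_V-m'_V)^2\dim_{\mathbb F}\operatorname{End}_{\overline\Lambda}(V).$$
This vanishes exactly when $\overline\Lambda\varepsilon\cong\overline\Lambda\eta$.

Such an isomorphism and its inverse are right multiplication by elements $\omega\in\varepsilon\overline\Lambda\eta$ and $\sigma\in\eta\overline\Lambda\varepsilon$ with
$$\omega\sigma=\varepsilon,\qquad\sigma\omega=\eta .$$
Right composition with $\omega$ and $\sigma$ then gives mutually inverse natural transformations between $\mathbb F\overline T(-,G)[kGb]$ and $\mathbb F\overline T(-,H)[kHc]$.

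Conversely, evaluating an isomorphism of these functors at $G$ and $H$ gives $\overline\Lambda\varepsilon\cong\overline\Lambda\eta$. ∎

## 4. The count

The next lemma is well known. We include its proof for completeness.

**Lemma 5.** *Let a $p'$-group $K$ act by automorphisms on a nontrivial abelian $p$-group $X$, freely on $X\setminus\{1\}$. Then $\ell(k_\alpha K)=\operatorname{cl}(K)$ for every twisted group algebra $k_\alpha K$.*

*Proof.* Let $A\le K$ be abelian. A minimal nontrivial $A$-invariant subgroup of $X$ is a faithful irreducible representation of $A$ over $\mathbb Z/p\mathbb Z$. By Schur's lemma, $A$ embeds in the multiplicative group of a field, so it is cyclic.

Let $(\hat s)_{s\in K}$ be the standard basis of $k_\alpha K$. If $s$ and $t$ commute, they are powers of one element $u$. Then $\hat s$ and $\hat t$ are scalar multiples of powers of $\hat u$, so they commute too.

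Consequently, for arbitrary $s,t\in K$, the element $\hat t\hat s\hat t^{-1}$ depends only on $s$ and the coset $tC_K(s)$. Summing over these cosets gives a nonzero central element supported on the class of $s$. A central element is determined by its coefficients at class representatives, so the centre has dimension $\operatorname{cl}(K)$. By Maschke's theorem $k_\alpha K$ is semisimple, so this dimension equals $\ell(k_\alpha K)$. ∎

For an abelian $p$-group $D$ and $E\le\operatorname{Aut}(D)$, say that a block has *type $(D,E)$* if its defect group can be identified with $D$ so that its inertial quotient becomes $E$.

**Proposition 6.** *Suppose that $E$ acts freely on $D\setminus\{1\}$. If the blocks $b$ of $kG$ and $c$ of $kH$ both have type $(D,E)$, then*
$$r(b,c)=\sum_X\operatorname{cl}\big(N_{E\times E}(X)\big),$$
*where $X$ runs over representatives of the $(E\times E)$-orbits of nontrivial diagonal subgroups of $D\times D$.*

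*Proof.* Put $\Gamma=G\times H$, and let $z\mapsto z^\circ$ be the anti-automorphism of $kH$ that inverts group elements. The $(kGb,kHc)$-bimodules are the $k\Gamma$-modules in the block $a=b\otimes c^\circ$. Let $(D,e_1)$ and $(D,e_2)$ be maximal Brauer pairs of $b$ and $c$ with inertial quotient $E$. Then $(D\times D,e_1\otimes e_2^\circ)$ is a maximal $a$-Brauer pair, with inertial quotient $I=E\times E$.

Let $X$ be a $p$-subgroup of $\Gamma$. It acts trivially on every simple $kN_\Gamma(X)$-module. So, by (F1c) and (F5a), the number of indecomposable $p$-permutation modules in $a$ with vertex $X$ is
$$\ell\big(kN_\Gamma(X)\operatorname{Br}_X(a)\big)=\sum_f\ell\big(kN_\Gamma(X,f)f\big),$$
where $(X,f)$ runs over the $a$-Brauer pairs on $X$ up to $N_\Gamma(X)$-conjugacy. Summing over the conjugacy classes of nontrivial diagonal $X$ and applying (F3), we obtain
$$r(b,c)=\sum_X\ell\big(kN_\Gamma(X,e_X)e_X\big),$$
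with $X$ running as in the statement.

Fix such an $X$. Both coordinates of a nonidentity element of $X$ are nontrivial, so its stabilizer in $I=E\times E$ is trivial. Thus $C_I(X)=1$, and $K=N_I(X)$ acts freely on $X\setminus\{1\}$.

By (F3) and (F4), the algebra $kC_\Gamma(X)e_X$ has a unique simple module, and
$$N_\Gamma(X,e_X)/C_\Gamma(X)\cong K.$$
By uniqueness, this simple module is $N_\Gamma(X,e_X)$-stable, and the simple $kN_\Gamma(X,e_X)e_X$-modules are exactly those lying over it. Now (F5b) and Lemma 5 give
$$\ell\big(kN_\Gamma(X,e_X)e_X\big)=\ell(k_\alpha K)=\operatorname{cl}(K),$$
as required. ∎

**Proof of Theorem A.** Put $H=D\rtimes E$. Since $D$ is a normal Sylow $p$-subgroup of $H$ with $C_H(D)=D$, the idempotent $c=1$ is a block of $kH$, of type $(D,E)$. Applying Proposition 6 to $(b,b)$, $(b,c)$ and $(c,c)$ gives
$$r(b,b)=r(b,c)=r(c,c).$$
Proposition 4 gives the equivalence. ∎

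## 5. The functor categories

This section is not needed for Theorem A.

**Proof of Theorem B.** Let $\varepsilon$ be a primitive idempotent of $\mathbb FT(G,G)$. We claim that the functor $\mathbb FT(-,G)\varepsilon$ is simple.

Let $0\ne x\in\mathbb FT(H,G)\varepsilon$. The idempotent $\varepsilon$ remains primitive in the semisimple algebra $\Lambda$ of Corollary 3, so $\Lambda\varepsilon$ is a simple module. Hence $\varepsilon=yx$ for some $y\in\Lambda$, which we may replace by its entry in $\mathbb FT(G,H)$. Thus every nonzero subfunctor contains the generator $\varepsilon$, proving the claim.

Every representable functor is therefore a direct sum of simple functors. Every functor is a quotient of a direct sum of representable functors, so it too is semisimple.

The identity of the trivial group is a projective bimodule. Conversely, every indecomposable projective bimodule is a tensor product over $k$ of a left and a right projective module, so it factors through the trivial group. The stable functors are thus exactly the functors that vanish at the trivial group. This property passes to summands, so the category of stable functors is semisimple.

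Finally, $\mathbb FT(1,1)=\mathbb F$, so $\mathbf S=\mathbb FT(-,1)$ is simple by the claim. By Yoneda's lemma, a simple functor is nonzero at the trivial group if and only if it receives a nonzero map from $\mathbf S$, that is, if and only if it is isomorphic to $\mathbf S$. ∎

**Remark.** The projective bimodules span a subfunctor of $\mathbb FT(-,G)[kGb]$ consisting of one copy of $\mathbf S$ for each indecomposable projective right $kGb$-module. By Theorem B,
$$\mathbb FT(-,G)[kGb]\;\cong\;\mathbb F\overline T(-,G)[kGb]\;\oplus\;\mathbf S^{\ell(kGb)}.$$
Two blocks are called *functorially equivalent* when their functors on the left are isomorphic. So stably functorially equivalent blocks are functorially equivalent exactly when they have the same number of simple modules. This recovers Theorem 1.2(i) and Corollary 1.4(i) of [BY24].
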